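# A Sharp Central Limit Theorem for Convolution Powers on Dominant Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study convolution powers on dominant weights defined by multiplying Heckman–Opdam polynomials, for any irreducible root system and any nonnegative multiplicity. The linearization coefficients are not assumed to be nonnegative. We prove a central limit theorem in total variation under a necessary and sufficient moment condition. For finite variance we determine the order of the error from above and below, up to a term $1/n$. For random walks we also obtain a Berry–Esseen inequality whose constant does not depend on the step distribution. This strengthens a theorem of Rösler and Voit on duals of compact Grassmannians and extends it to its optimal range of parameters.

*Key words:* Heckman–Opdam polynomials; Dunkl operators; central limit theorem; total variation; Laguerre ensembles

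## 1 Introduction

A product of spherical functions of a compact symmetric space is a convex combination of spherical functions. Repeated multiplication therefore defines random walks on dominant weights. For compact Grassmannians, Rösler and Voit [RV, Theorem 3.12] proved that the rescaled walks converge in distribution to a Laguerre ensemble if the steps have finite second moments. They also treat certain non-geometric parameters, provided that the step distribution is *admissible*, meaning that all linearization coefficients involving a point of its support are nonnegative. In this paper we remove admissibility, allow all irreducible root systems and nonnegative multiplicities, find the exact moment condition, and prove convergence in total variation with a sharp rate.

Let $R$ be an irreducible crystallographic root system, possibly non-reduced, spanning $\mathfrak a=\mathbb R^q$. Let $W$ be its Weyl group, $R_+$ a positive subsystem with closed chamber $\mathfrak a_+$, and $k\ge0$ a multiplicity function. We write $P$ for the weight lattice, $P_+=P\cap\mathfrak a_+$, and $\mathbb T=\mathfrak a/2\pi Q^\vee$ with the coroot lattice $Q^\vee$. Put
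$$\rho=\tfrac12\sum_{\alpha\in R_+}k_\alpha\alpha,\qquad N=q+2\sum_{\alpha\in R_+}k_\alpha,\qquad m(\lambda)=\frac{\langle\lambda,\lambda+2\rho\rangle}{N},$$
$$\omega_{\mathbb T}(x)=\prod_{\alpha\in R_+}\Big|2\sin\frac{\langle\alpha,x\rangle}2\Big|^{2k_\alpha},\qquad \omega_R(x)=\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2k_\alpha}.$$
The Heckman–Opdam Jacobi polynomials $R_\lambda$, $\lambda\in P_+$, normalized by $R_\lambda(0)=1$, form an orthogonal basis of the $W$-invariant functions in $L^2(\mathbb T,\omega_{\mathbb T})$. Let $h(\lambda)=\|R_\lambda\|_2^{-2}$.

For a probability measure $\nu\neq\delta_0$ on $P_+$, define $\hat\nu$ and $\nu^{(n)}$ by the orthogonal expansions
$$\hat\nu=\sum_\lambda\nu(\lambda)R_\lambda,\qquad \hat\nu^{\,n}=\sum_\lambda\nu^{(n)}(\lambda)R_\lambda .$$
If $\nu$ is admissible, $\nu^{(n)}$ is the law of the random walk at time $n$. In general its values are real, but even their summability requires proof. We write $\|\cdot\|$ for the total variation norm.

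The limit distribution is the probability measure
$$d\gamma_k(y)=\mathrm{const}\cdot\omega_R(y)e^{-|y|^2/2}\,dy\quad\text{on }\mathfrak a_+.$$
Its discrete counterpart on a coset $\Lambda$ of a finite index subgroup of $P$ is the probability measure
$$g_{\Lambda,t}(\lambda)=\mathrm{const}\cdot h(\lambda)e^{-|\lambda+\rho|^2/2t},\qquad\lambda\in\Lambda\cap P_+ .$$
Let $\Lambda_n$ be the smallest coset of a subgroup of $P$ containing all frequencies of the ordinary Fourier series of $\hat\nu^{\,n}$. Let $m_3(\lambda)$ be the tensor of third derivatives of $R_\lambda$ at $0$, and put
$$V(r)=\sum_{|\lambda|\le r}\nu(\lambda)m(\lambda),\qquad \sigma^2=V(\infty),$$
$$E(s)=\sum_\lambda\nu(\lambda)|\lambda|^2\min(1,s^2|\lambda|^2)+s\Big|\sum_{|\lambda|\le1/s}\nu(\lambda)m_3(\lambda)\Big|.$$

**Theorem 1.1.** *Let $\nu\ne\delta_0$ be any probability measure on $P_+$.*

**(1)** *The following are equivalent:*

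- *(a) $V$ is slowly varying at infinity.*
- *(b) $\|\nu^{(n)}-g_{\Lambda_n,t_n}\|\to0$ for some sequence $t_n\to\infty$.*
- *(c) The $\nu^{(n)}$ are finite signed measures for large $n$, and for some sequence $t_n\to\infty$ their images under $\lambda\mapsto\lambda/\sqrt{t_n}$ converge weakly to $\gamma_k$.*

*In this case any $t_n\to\infty$ with $t_n\sim nV(\sqrt{t_n})$ may be used.*

**(2)** *If $\sigma^2<\infty$, then as $n\to\infty$,*
$$\|\nu^{(n)}-g_{\Lambda_n,n\sigma^2}\|+\frac1n\ \asymp\ E(n^{-1/2}).$$

**(3)** *If $\beta:=\sum_\lambda\nu(\lambda)|\lambda|^3<\infty$, then as $n\to\infty$,*
$$d_n:=\sup_{B\subset\mathfrak a\ \mathrm{convex}}\big|\nu^{(n)}(\sigma\sqrt n\,B)-\gamma_k(B)\big|\ \asymp\ n^{-1/2}.$$
*Whenever $\nu^{(n)}\ge0$, we have $d_n\le C\beta/(\sigma^3\sqrt n)$, where $C$ depends only on $R$ and $k$.*

The constants implied by $\asymp$ may depend on $\nu$. Positivity is used only for the last assertion of (3). The positivity conjecture of [RV] is neither assumed nor decided here.

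Unless $R$ is of type $A_q$ with $q\ge2$, the group $W$ has no cubic invariant, so $m_3=0$. A moment of order $2+\epsilon\le4$ then gives the total variation rate $O(n^{-\epsilon/2})$, and the rate is $O(1/n)$ if and only if the fourth moment is finite.

The setting of [RV] is $R=2BC_q$ with $k=(d(p-q)/2,(d-1)/2,d/2)$ and $d\in\{1,2,4\}$. Here $N=dpq$, and $\gamma_k$ is the Laguerre ensemble. The theorem in [RV] requires $p\in\{q,\dots,2q-1\}$ or $p>2q-1$. Theorem 1.1 holds for every real $p\ge q$, and it fails for $q-1<p<q$ (Remark 3.7). In particular, the distribution of the components of the $n$-th tensor power in [RV, Theorem 1.1] is within $O(1/n)$ of an explicit discrete Laguerre ensemble in total variation.

Our substitute for positivity is Theorem 2.4, which bounds the absolute sum of the linearization coefficients by a power of a logarithm. To prove it, we identify absolutely convergent Jacobi series locally with weighted Dunkl transforms for a root subsystem, and use induction on the rank. Local descriptions of this kind are classical for radial Fourier transforms; see [Gat].

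In rank one, central limit theorems, some with rates, are proved in [ER, Gal, V1]. Clerc and Roynette [CR] treat duals of compact symmetric spaces, and local asymptotics for tensor powers of representations of compact groups are given in [Bi, TZ]. Positivity is available in these settings. Voit [V2] obtained the total variation rate $1/n$ for walks on compact rank one spaces themselves, and [AV] concerns non-compact Grassmannians. The form of estimate (2) is modelled on the two-sided bounds for sums of real random variables in [H].

## 2 An estimate for product linearizations

Throughout, $c,C,M$ are positive constants which may change from line to line. We first collect the known facts that we need.

By [M, Section 11],
$$R_\lambda(x)=\int e^{i\langle y,x\rangle}\,d\mu_\lambda(y)\tag{2.1}$$
with a $W$-invariant probability measure $\mu_\lambda$ on $P\cap\operatorname{conv}(W\lambda)$ which charges $\lambda$. Moreover, by [HS],
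$$\mathcal LR_\lambda=-Nm(\lambda)R_\lambda,\qquad\mathcal L=\Delta+\sum_{\alpha\in R_+}k_\alpha\cot\frac{\langle\alpha,x\rangle}2\,\partial_\alpha,\tag{2.2}$$
and $\mathcal L$ is symmetric on smooth invariant functions. Since $W$ acts irreducibly, $\mu_\lambda$ is centered and has scalar covariance. Evaluating (2.2) at $0$ shows that this covariance is $m(\lambda)I$. Thus $|\lambda|^2/N\le m(\lambda)\le|\lambda|^2$. As $|y|\le|\lambda|$ on the support, it follows that
$$\mu_\lambda\{|y|>c|\lambda|\}\ge c\qquad(\lambda\ne0).\tag{2.3}$$

By the norm and evaluation formulas [HS, Part I, Chapter 3], $h(\lambda)$ is a constant multiple of
$$\prod_{\alpha\in R_+}\frac{\Gamma(l_\alpha+\frac12k_{\alpha/2}+k_\alpha)\,\Gamma(l_\alpha-\frac12k_{\alpha/2}+1)}{\Gamma(l_\alpha+\frac12k_{\alpha/2})\,\Gamma(l_\alpha-\frac12k_{\alpha/2}-k_\alpha+1)},\qquad l_\alpha=\langle\lambda+\rho,\alpha^\vee\rangle\ge k_\alpha+\tfrac12k_{\alpha/2}.$$
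Here $k_{\alpha/2}=0$ if $\alpha/2\notin R$, and vanishing multiplicities are treated by continuity. Stirling's formula gives
$$h(\lambda)\asymp\tilde\omega_R(\lambda):=\prod_{\alpha\in R_+}(1+\langle\alpha,\lambda\rangle^2)^{k_\alpha},\qquad 
h(\lambda)=c_h\,\omega_R(\lambda)\Big(1+O\Big(\sum_{\alpha\in R_+,\,k_\alpha>0}\langle\alpha,\lambda\rangle^{-1}\Big)\Big),\tag{2.4}$$
the second formula for regular $\lambda$.

Let $w_\alpha$ be the reflection in $\alpha^\perp$. Let $L$ be a root system with multiplicity $k\geq0$, which may be empty and need not span the ambient space. Define $W_L,\omega_L,\tilde\omega_L$ as for $R$. The Cherednik and Dunkl operators are
$$D^{\mathbb T}_\eta=-i\partial_\eta+\sum_{\alpha\in R_+}\frac{k_\alpha\langle\alpha,\eta\rangle}{1-e^{-i\langle\alpha,x\rangle}}(1-w_\alpha)-\langle\rho,\eta\rangle,\qquad 
D^L_\eta=-i\partial_\eta+\sum_{\alpha\in L_+}\frac{k_\alpha\langle\alpha,\eta\rangle}{i\langle\alpha,x\rangle}(1-w_\alpha).$$
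By [O2, Section 2], $L^2(\mathbb T,\omega_{\mathbb T})$ is the orthogonal sum of finite-dimensional $W$-stable spaces of trigonometric polynomials, indexed by $\lambda\in P_+$. The space with index $\lambda$ contains $R_\lambda$. The $D_\eta^{\mathbb T}$ act on it as commuting self-adjoint operators with joint spectrum in $W(\lambda+\rho)$.

The Dunkl kernel $e_a$ satisfies $D^L_\eta e_a=\langle a,\eta\rangle e_a$ and $e_a(0)=1$. We use the following facts; see [dJ] and [ADH, Section 3].

- We have $e_a(sx)=e_{sa}(x)$ and $we_a=e_{wa}$ for $w\in W_L$. Derivatives of $e_a$ of order $j$ are bounded by $|a|^je^{|a||\operatorname{Im}x|}$.
- The map $F\mapsto f=\int F(a)e_a\,\omega_L(a)\,da$ is a multiple of a unitary operator on $L^2(\omega_L)$. It maps the smooth functions supported in $|a|\le r$ onto the classical Paley–Wiener space of radius $r$.
- The bilinear form $(f,g)=(f(D^L)g)(0)$ on polynomials is symmetric.
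- The unit ball $B_a$ about $a$ has $\omega_L$-measure $\asymp\tilde\omega_L(a)$, and
$$\int e^{-|x|^2}|e_a(x)|^2\omega_L(x)\,dx\le C/\tilde\omega_L(a).\tag{2.5}$$

Let $X$ stand either for $\mathbb T$, with $W_X=W$ and $\tilde\omega_X=\tilde\omega_R$, or for a root system with its Dunkl operators. Let $\Pi_X$ be the joint spectral measure of the $D^X_\eta$. The projections belonging to $W_X$-invariant sets commute with $W_X$.

We call a positive continuous $W_X$-invariant function $u$ *moderate* if $u(a)\le C_u(1+|a-b|)^{M_u}u(b)$. Examples are
$$u_s(a)=1+s|a|\quad(0\le s\le1),\qquad\ell(a)=\log(e+|a|).$$
For moderate $u$ we introduce the Wiener amalgam type norm
$$[f]_{X,u}=\int u(a)\,\tilde\omega_X(a)^{1/2}\,\|\Pi_X(B_a)f\|_2\,da.$$

On the torus we put $\|f\|_{\mathbb T,u}=[f]_{\mathbb T,u}$. Each set $WB_a$ contains a bounded number of points $\lambda+\rho$, so (2.4) gives
$$\Big\|\sum_\lambda c_\lambda R_\lambda\Big\|_{\mathbb T,u}\asymp\sum_\lambda|c_\lambda|u(\lambda).\tag{2.6}$$
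We abbreviate $\|\sum c_\lambda R_\lambda\|=\sum|c_\lambda|$. In the Dunkl case we put $\|f\|_{L,u}=\int|F|u\,\omega_L$, with $F$ as above. The Cauchy–Schwarz inequality and scaling give
$$\|f\|_{L,u}\le C[f]_{L,u},\qquad\|f(s\,\cdot)\|_{L,u}=\|f\|_{L,u(s\,\cdot)}.\tag{2.7}$$

The *mirrors* of a root $\alpha$ are the hyperplanes $\langle\alpha,x\rangle\in2\pi\mathbb Z$ if $X=\mathbb T$, and $\alpha^\perp$ otherwise. A *chart* at $x_0$ is an embedded open ball $U$ about $x_0$ whose closure meets only mirrors passing through $x_0$. We translate its center to $0$. The roots with a mirror through $x_0$ form the *root system of the chart*.

**Lemma 2.1.** *Let $u$ be moderate.*

*(1) For any root system $L$ and $\chi\in C_c^\infty$,*
$$\|\chi e_a\|_{L,u}\le Cu(a),\qquad\|\chi f\|_{L,u}\le C\|f\|_{L,u}.$$

*(2) Let $U$ be a chart for $X$ with root system $L$, and let $v=(\tilde\omega_X/\tilde\omega_L)^{1/2}$. For $\chi\in C_c^\infty(U)$,*
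$$\|\chi f\|_{L,uv}\le C\|f\|_{X,u},\qquad\|\chi f\|_{X,u}\le C\|f\|_{L,uv}.$$

*For $\chi$ supported in a fixed compact set, the constants are at most $C'\|\chi\|_{C^M}$, where $C',M$ depend on $u$ only through $C_u,M_u$.*

*Proof.* Consider the situation in (2). On $U$, the operator $D^L_\eta-D^X_\eta$ is a combination of elements of $W_X$ with smooth coefficients, because $(1-e^{-i\tau})^{-1}-(i\tau)^{-1}$ is smooth for $|\tau|<2\pi$. For $\alpha\in L$ we have
$$(1-w_\alpha)(\chi f)=\chi(1-w_\alpha)f+(\chi-w_\alpha\chi)\,w_\alpha f,$$
and $(\chi-w_\alpha\chi)/\langle\alpha,\cdot\rangle$ lies in $C_c^\infty(U)$. Hence, for $|\eta|=1$,
$$D^L_\eta\,\chi-\chi\,D^X_\eta=\sum_{w\in W_X}\chi_{\eta,w}\,w,\tag{2.8}$$
where $\chi_{\eta,w}\in C_c^\infty(U)$ and $\|\chi_{\eta,w}\|_{C^j}\le C_j\|\chi\|_{C^{j+1}}$.

Fix $a,b$, put $\delta=\operatorname{dist}(b,W_Xa)$, and let $\kappa(\chi)$ be the $L^2$ operator norm of $\Pi_L(B_b)\chi\Pi_X(W_XB_a)$. Since $\omega_X/\omega_L$ is smooth and positive on $\overline U$, we have $\kappa(\chi)\le C\|\chi\|_\infty$.

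Suppose $\delta\ge3$. For $a'\in W_Xa$ put $Y=\Pi_L(B_b)\chi\Pi_X(B_{a'})$ and $\eta=(b-a')/|b-a'|$. By the spectral theorem and (2.8),
$$(|b-a'|-2)\|Y\|_{\rm op}\le\|D^L_\eta Y-YD^X_\eta\|_{\rm op}\le\sum_w\kappa(\chi_{\eta,w}).$$
Summing over $a'$ gives $\kappa(\chi)\le C\delta^{-1}\sup_{\eta,w}\kappa(\chi_{\eta,w})$. By iteration, for every $M$,
$$\kappa(\chi)\le C_M\|\chi\|_{C^M}(1+\delta)^{-M}.$$
As $f=|B_0|^{-1}\int\Pi_X(B_a)f\,da$, we obtain
$$\|\Pi_L(B_b)\chi f\|_2\le C\int(1+\operatorname{dist}(b,W_Xa))^{-M}\|\Pi_X(B_a)f\|_2\,da.$$
We integrate against the moderate function $uv\tilde\omega_L^{1/2}=u\tilde\omega_X^{1/2}$. The same argument applies in the opposite direction, since the adjoint of $\chi:L^2(\omega_L)\to L^2(\omega_X)$ is multiplication by $\bar\chi\omega_X/\omega_L$. Thus
$$[\chi f]_{L,uv}\le C[f]_{X,u},\qquad[\chi f]_{X,u}\le C[f]_{L,uv}.\tag{2.9}$$

Now take $X=L$ and $x_0=0$, so that $U$ may have any radius. Repeat the iteration with
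$$\kappa(\chi)=\max_{a'\in W_La}\|\Pi_L(B_b)\chi e_{a'}\|_2,$$
applying (2.8) to $e_{a'}$. Starting from (2.5), it gives $\kappa(\chi)\le C\tilde\omega_L(a)^{-1/2}(1+\delta)^{-M}$. Therefore $[\chi e_a]_{L,u}\le Cu(a)$, and integration in $a$ gives
$$[\chi f]_{L,u}\le C\|f\|_{L,u}.$$
With (2.7) this proves (1). Part (2) follows from (2.9) after inserting a second cutoff equal to $1$ on $\operatorname{supp}\chi$. ∎

To handle the factor $v$ we need an analogue of Rotfel'd's inequality $\det(1+|A+B|)\le\det(1+|A|)\det(1+|B|)$; see [Ro]. For a finite $W_L$-invariant set $\Sigma$ of nonzero vectors, put
$$p_\Sigma(z)=\prod_{\xi\in\Sigma}(1+\langle\xi,z\rangle^2).$$
Fix $\psi$ in the Paley–Wiener space of radius $1$. Then
$$\psi e_ae_b=\int H_{a,b}(z)e_z\,\omega_L(z)\,dz,$$
where $H_{a,b}$ is smooth and supported in $|z|\le1+|a|+|b|$.

**Lemma 2.2.** *On the support of $H_{a,b}$ we have $p_\Sigma\le Cp_\Sigma(a)p_\Sigma(b)$, with $C$ independent of $a,b$.*

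*Proof.* Write $p=p_\Sigma$ and $n(\eta)=\#\{\xi\in\Sigma:\langle\xi,\eta\rangle\ne0\}$. Let $\mathcal P_{j,l}$ be the space of polynomials $f$ such that $\tau\mapsto f(z+\tau\eta)$ has degree at most $2jn(\eta)+l$ for all $z,\eta$. This space is stable under $W_L$, differentiation, and division by a linear factor. It is therefore stable under the Dunkl operators.

We claim that
$$|f(a)|\le C_{a,l}\,(Cp(a))^j\sup_{B_0}|f|\qquad(f\in\mathcal P_{j,l}),\tag{2.10}$$
where $C$ depends only on $\Sigma$ and the dimension. Choose a basis $\xi_1,\dots,\xi_r\in\Sigma$ of $\operatorname{span}\Sigma$ successively, with $|\langle\xi_i,a\rangle|$ minimal among the elements of $\Sigma\setminus\operatorname{span}(\xi_1,\dots,\xi_{i-1})$. Let $n_i$ be the number of those elements, so that $n_{r+1}=0$. Complete $z_i=\langle\xi_i,z\rangle$ to coordinates using a fixed basis of $\Sigma^\perp$. Only finitely many coordinate systems occur.

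Taking $\eta\perp\xi_1,\dots,\xi_{i-1}$ shows that the total degree of $f$ in the variables $z_i,z_{i+1},\dots$ is at most $2jn_i+l$. The numbers $y_0=1$, $y_i=(1+\langle\xi_i,a\rangle^2)^{1/2}$ are nondecreasing. Hence each monomial occurring in $f$ is bounded at $a$ by
$$C_{a,l}\prod_{i=1}^r(y_i/y_{i-1})^{2jn_i}=C_{a,l}\prod_{i=1}^ry_i^{2j(n_i-n_{i+1})}\le C_{a,l}\,p(a)^j,$$
where the last step uses the minimality of the $\xi_i$. The absolute values of the coefficients of $f$ sum to at most $C^{\deg f}\sup_{B_0}|f|$. This proves (2.10).

For $f\in\mathcal P_{j,l}$ put $\Phi(a,b)=\int fH_{a,b}\,\omega_L$. The form $(\cdot,\cdot)$ extends to pairs of a polynomial and a power series. Its symmetry gives
$$\Phi(a,b)=(f,\psi e_ae_b)=\big((\psi e_b)(D^L)f,\,e_a\big)=\big((\psi e_b)(D^L)f\big)(a).$$
So $\Phi$ belongs to $\mathcal P_{j,l}$ as a function of $a$, and likewise as a function of $b$. On $B_0\times B_0$, Plancherel's theorem gives $|\Phi|\le C\sup_{|z|\le3}|f|$. Apply (2.10) in both variables, with $f=p^jf_0$ for an arbitrary polynomial $f_0$. We get
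$$\Big|\int p^jf_0H_{a,b}\,\omega_L\Big|\le C_{a,b,f_0}A^j\quad(j\ge0),\qquad A=Cp(a)p(b),$$
with $C$ independent of $a,b,f_0$.

The image of the measure $f_0H_{a,b}\,\omega_L\,dz$ under $p$ has compact support, and by this bound its Cauchy transform extends holomorphically to $|\zeta|>A$. It is therefore supported in $[-A,A]$. Thus $\int\varphi(p)f_0H_{a,b}\,\omega_L=0$ for every continuous $\varphi$ vanishing on $[-A,A]$. Since $f_0$ is arbitrary, $\varphi(p)H_{a,b}=0$. ∎

**Proposition 2.3.** *Let $L$ have rank $r$, let $\chi\in C_c^\infty$, and let $v$ be a finite product of nonnegative powers of functions $p_\Sigma$. Then*
$$\|\chi fg\|_{L,v}\le C\|f\|_{L,v}\|g\|_{L,v\ell^r},\qquad\|\chi fg\|_{L,vu_1}\le C\|f\|_{L,vu_1}\|g\|_{L,vu_1}.$$

*Proof.* We first show that both inequalities follow if, for every $\chi\in C_c^\infty$,
$$\|\chi e_ae_b\|_{L,1}\le C\ell(b)^r.\tag{2.11}$$
Choose $\psi$ as in Lemma 2.2 without zeros on $\operatorname{supp}\chi$. A dyadic partition gives $\psi=\sum_{j\ge0}\psi_j$, where the $\psi_j(2^j\cdot)$ are supported in a fixed ball and have $C^M$-norm $O(2^{-j})$. By (2.7), Lemma 2.1(1) and (2.11),
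$$\|\psi e_ae_b\|_{L,1}\le C\sum_j2^{-j}\ell(2^jb)^r\le C\ell(b)^r.$$
Now use Lemma 2.2, multiply by $\chi/\psi$, and use the symmetry in $a,b$. For $s\in\{0,1\}$ we obtain
$$\|\chi e_ae_b\|_{L,vu_s}\le Cv(a)v(b)\,(u_s(a)+u_s(b))\min(\ell(a),\ell(b))^r.$$
For $s=1$ the right side is at most $C(vu_1)(a)(vu_1)(b)$. Integration in $a$ and $b$ gives both assertions.

We prove (2.11) by induction on $r$. For $r=0$ the $e_a$ are exponentials and the claim is clear. In general we may split off the Euclidean factor and assume that $L$ spans. By Lemma 2.1(1), we may also assume $\chi=1$ near $0$. Let $J\ge0$ be minimal with $2^J\ge|b|$, and write
$$\chi=\chi(2^J\cdot)+\sum_{0\le j<J}\theta(2^j\cdot),\qquad\theta=\chi-\chi(2\,\cdot).$$
After scaling, the first term contributes $\|(\chi e_{b/2^J})e_{a/2^J}\|_{L,1}$. This is bounded by Lemma 2.1(1), because the derivatives of $\chi e_{b/2^J}$ are bounded uniformly in $b$. As $J\le C\ell(b)$, by scaling it remains to show
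$$\|\theta e_ae_b\|_{L,1}\le C\ell(b)^{r-1}\quad\text{for all }a,b.$$

By a finite partition of unity, we may assume that $\theta$ is supported in a chart $U$ at a point $x_0\ne0$. Its root system $L'$ has rank less than $r$. The function
$$v'=(\tilde\omega_L/\tilde\omega_{L'})^{1/2}=\prod_{\alpha\in L\setminus L'}(1+\langle\alpha,\cdot\rangle^2)^{k_\alpha/4}$$
has the form allowed in the proposition for $L'$. Take $\chi'\in C_c^\infty(U)$ equal to $1$ on $\operatorname{supp}\theta$. Lemma 2.1 and the induction hypothesis give
$$\|\theta e_ae_b\|_{L,1}\le C\|\theta e_ae_b\|_{L',v'}\le C\|\chi'e_a\|_{L',v'}\|\chi'e_b\|_{L',v'\ell^{r-1}}\le C\ell(b)^{r-1},$$
where $e_a,e_b$ always denote the kernels for $L$. ∎

**Theorem 2.4.** *For all $\lambda,\mu\in P_+$ and all continuous $f,g$ on $\mathbb T$,*
$$\|R_\lambda R_\mu\|\le C\log^q(e+|\mu|),\qquad\|fg\|_{\mathbb T,u_1}\le C\|f\|_{\mathbb T,u_1}\|g\|_{\mathbb T,u_1}.$$
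*Moreover, $\|f\|_{\mathbb T,u_1}\le C\|f\|_{C^M}$ for smooth $f$.*

*Proof.* Take a finite partition of unity on $\mathbb T$ subordinate to charts. In each chart, pass to the Dunkl norms by Lemma 2.1(2), apply Proposition 2.3, and pass back. For the first estimate also use (2.6). For the last one, use Lemma 2.1(1) with $a=0$ in place of the proposition. ∎

## 3 Convolution powers and random walks on $P_+$

We write $G_t(x)=e^{-t|x|^2/2}$. From now on $\chi$ is a fixed smooth real radial function, equal to $1$ for $|x|\le1/4$ and supported in $|x|\le1/2$. Put $\chi_s=\chi(\cdot/s)$ and $\theta_s=\chi_s-\chi_{s/2}$. For small $s$ we regard these as functions on $\mathbb T$.

### 3.1 Estimates near the origin

The constants in this subsection depend only on $R$ and $k$. Fix $s_0\le1$ such that $|x|<4s_0$ is a chart at $0\in\mathbb T$. For this chart $L=R$ and $v=1$.

For $0<s\le s_0$, let $|f|_s$ be the infimum of $\|\varphi\|_{R,u_1}$ over all continuous $\varphi$ supported in $|x|\le2$ with $\varphi(x)=f(sx)$ for $|x|\le1$. This seminorm is countably subadditive and dominates $\sup_{|x|\le s}|f|$. We have
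$$|fg|_s\le C|f|_s|g|_s,\qquad|f|_s\le C\|f(s\,\cdot)\|_{C^M(|x|\le2)},\qquad|R_\lambda|_s\le C(1+s|\lambda|).\tag{3.1}$$
The first inequality is Proposition 2.3, and the second is Lemma 2.1(1). For the third, apply Lemma 2.1(2) and (2.6) with a fixed cutoff and with $u_s$, which is moderate uniformly in $s$. Then rescale by (2.7) and cut off. In the reverse direction, Lemma 2.1 and (2.7) with $u=1$ give
$$\|f\|\le C|f|_s\qquad\text{for invariant }f\text{ supported in }|x|\le s/2.\tag{3.2}$$

**Lemma 3.1.** *For $s\le s_0$,*
$$\Big|\hat\nu-1+\tfrac12V(1/s)|x|^2\Big|_s\le C\sum_\lambda\nu(\lambda)\min(s|\lambda|,s^4|\lambda|^4)+Cs^3\Big|\sum_{|\lambda|\le1/s}\nu(\lambda)m_3(\lambda)\Big|.$$

*Proof.* If $s|\lambda|\le1$, then by (2.1) the function $R_\lambda(s\,\cdot)$ differs from its Taylor polynomial of degree three by $O(s^4|\lambda|^4)$ in $C^M(|x|\le2)$. If $s|\lambda|>1$, then $|R_\lambda-1|_s\le Cs|\lambda|$. Sum over $\lambda$ and use (3.1). ∎

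**Lemma 3.2.** *There are $c,C>0$ such that $\|\theta_sG_t\|\le Ce^{-cts^2}$ for $s\le s_0$, $t>0$, and such that the following holds. Let $f$ be invariant and continuous, and put $\eta=n|f-G_{t/n}|_s$. If $ts^2\le n$ and $\eta\le cts^2$, then*
$$\|\theta_s(f^n-G_t)\|\le C\eta\,e^{-cts^2}.$$
*If in addition $ts^2\le4$, then $\theta_s$ may be replaced by $\chi_s$.*

*Proof.* By (3.1), $|\theta_sG_\tau|_s\le Ce^{-c_1\tau s^2}$ for all $\tau\ge0$. The same bound holds for $\chi_s$ if $\tau s^2\le4$. With (3.2) this gives the first claim.

Put $b=ts^2/n\le1$ and expand $f^n=(G_{t/n}+(f-G_{t/n}))^n$. By (3.1) and (3.2), the norm to be estimated is at most
$$C\sum_{j=1}^n\binom nje^{-c_1(n-j)b}\Big(\frac{C\eta}n\Big)^j\le C^2\eta\Big(e^{-c_1b}+\frac{C\eta}n\Big)^{n-1}.$$
If $\eta/n\le cb$ with $c$ small, the last bracket is at most $e^{-c_1b/2}$. ∎

We shall apply this lemma to the following decomposition. For $r\le s_0$ with $r\sqrt t\ge1$, let $\mathcal S$ be the set of numbers $s=2^{-j}r\ge t^{-1/2}$ with $j\ge0$, and let $s_*=\min\mathcal S$. Then $1\le ts_*^2<4$ and
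$$\chi_r=\chi_{s_*}+\sum_{s\in\mathcal S\setminus\{s_*\}}\theta_s.\tag{3.3}$$

### 3.2 Periodicity and discrete Gaussian measures

By (2.1), $\hat\nu$ is the characteristic function of $\mu_\nu=\sum_\lambda\nu(\lambda)\mu_\lambda$. The differences of points in its support generate a nonzero $W$-invariant subgroup $\Gamma\subset P$, which has finite index by irreducibility. For $\lambda_0\in\operatorname{supp}\nu$ we have $\Lambda_n=n\lambda_0+\Gamma$, and this coset is $W$-invariant.

Let $Z\subset\mathbb T$ be the annihilator of $\Gamma$. It is finite, and $|\hat\nu|<1$ outside $Z$. Define
$$A_nf(x)=\sum_{z\in Z}e^{in\langle\lambda_0,z\rangle}f(x-z).$$

**Lemma 3.3.** *We have $A_nR_\lambda=|Z|\,\mathbf 1_{\Lambda_n}(\lambda)R_\lambda$ for all $\lambda\in P_+$.*

*Proof.* Let $z\in Z$ and $0\ne\lambda\in\operatorname{supp}\nu$. Then $R_\lambda(z+x)=R_\lambda(z)R_\lambda(x)$ with $|R_\lambda(z)|=1$. Evaluating (2.2) at $z$ gives
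$$m(\lambda)\Big(q+2\sum_{\alpha\in R_+,\ \langle\alpha,z\rangle\in2\pi\mathbb Z}k_\alpha\Big)=Nm(\lambda).$$
So $\langle\alpha,z\rangle\in2\pi\mathbb Z$ whenever $k_\alpha>0$. Hence $\omega_{\mathbb T}$ is invariant under translation by $Z$, and $A_n$ is self-adjoint.

Now let $\lambda$ be arbitrary. The operator $A_n$ multiplies the orbit sum $\sum_{y\in W\mu}e^{i\langle y,x\rangle}$ by $|Z|\mathbf 1_{\Lambda_n}(\mu)$. It therefore preserves the spans of the orbit sums with $\mu\le\lambda$ and with $\mu<\lambda$ in dominance order. The polynomial $R_\lambda$ spans the orthogonal complement of the second space in the first. Thus it is an eigenvector, and its leading term determines the eigenvalue. ∎

**Lemma 3.4.** *Fix $r\le s_0$ so small that the translates of $\chi_r$ by $Z$ have disjoint supports. For $t\ge1$ and all $n$,*
$$\|A_n(\chi_rG_t)-\hat g_{\Lambda_n,t}\|\le C/t.$$
*Also $\|\chi_{s_0}G_t-\hat g_{P,t}\|\le C/t$, with $C$ depending only on $R,k$.*

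*Proof.* Put $K_\tau=\tau^{-N/2}\chi_rG_{1/\tau}$ for $0<\tau\le1$. Consider finite sums of terms $\tau^{-N/2-j}\varphi\,G_{1/\tau}$, where $j\in\mathbb Z$ and $\varphi$ is a smooth invariant function supported in $\operatorname{supp}\chi_r$ with $\varphi=O(|x|^{2j})$. Each such sum is bounded in $L^1(\omega_{\mathbb T})$ uniformly in $\tau$. The identity
$$\mathcal L(\varphi G_{1/\tau})=\Big(\mathcal L\varphi-\frac2\tau\langle x,\nabla\varphi\rangle+\frac{|x|^2}{\tau^2}\varphi-\frac{\mathcal L|x|^2}{2\tau}\varphi\Big)G_{1/\tau}$$
shows that this class is stable under $\tau\mathcal L$. Since $\frac12\mathcal L|x|^2=N+O(|x|^2)$, the class contains $(\partial_\tau-\frac12\mathcal L)K_\tau$.

Put $b=Nm(\lambda)/2$ and $a_\lambda(\tau)=\int K_\tau\overline{R_\lambda}\,\omega_{\mathbb T}$. Using (2.2), the symmetry of $\mathcal L$ and $|R_\lambda|\le1$, we obtain for every $M$
$$|a_\lambda'(\tau)+ba_\lambda(\tau)|\le C_M(1+\tau b)^{-M}.$$
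The limit $a_\lambda(0+)=\int G_1\omega_R=:a_*$ does not depend on $\lambda$. Hence
$$|a_\lambda(\tau)-a_*e^{-\tau b}|\le C\int_0^\tau e^{-(\tau-u)b}(1+ub)^{-M}du\le C\tau(1+\tau b)^{-M}.$$

The coefficient of $R_\lambda$ in $\chi_rG_t$ is $t^{-N/2}h(\lambda)a_\lambda(1/t)$. By (2.4), $\sum_\lambda h(\lambda)(1+b/t)^{-M}\le Ct^{N/2}$ for large $M$. Since $2b=|\lambda+\rho|^2-|\rho|^2$, Lemma 3.3 shows that $A_n(\chi_rG_t)$ is within $C/t$ of a multiple of $\hat g_{\Lambda_n,t}$. Evaluation at $0$ shows that the factor is $1+O(1/t)$. The second assertion follows in the same way without applying $A_n$. ∎

**Lemma 3.5.** *If $\nu$ has a finite first moment and $r$ is as in Lemma 3.4, then for $t\ge1$,*
$$\|\nu^{(n)}-g_{\Lambda_n,t}\|\le|Z|\,\|\chi_r(\hat\nu^{\,n}-G_t)\|+C/t+Ce^{-cn}.$$

*Proof.* With $\zeta=1-\sum_{z\in Z}\chi_r(\cdot-z)$ we have $\hat\nu^{\,n}=A_n(\chi_r\hat\nu^{\,n})+\zeta\hat\nu^{\,n}$. By the two preceding lemmas, only the last term remains to be estimated.

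On $\operatorname{supp}\zeta$ we have $|\hat\nu|\le\kappa<1$. Given $\epsilon>0$, write $\hat\nu=f+g$, where $f$ is a finite partial sum and both $\|g\|_\infty$ and $\|g\|_{\mathbb T,u_1}$ are at most $\epsilon$. The last assertion of Theorem 2.4 gives $\|\zeta f^j\|_{\mathbb T,u_1}\le C_\epsilon(\kappa+2\epsilon)^j$. The product estimate and the binomial formula then give
$$\|\zeta\hat\nu^{\,n}\|\le C_\epsilon(\kappa+2\epsilon+C\epsilon)^n,$$
with $C$ independent of $\epsilon$. Choose $\epsilon$ small. ∎

**Lemma 3.6.** *Let $\Lambda$ be a coset of a finite index subgroup of $P$. For $t\ge1$, $a\ge0$ and convex $B$,*
$$|g_{\Lambda,t}(\sqrt t\,B)-\gamma_k(B)|\le\frac C{\sqrt t},\qquad g_{\Lambda,t}\{\operatorname{dist}(\cdot,\partial B)\le a\}\le\frac{C(1+a)}{\sqrt t}.$$

*Proof.* Spread the mass of each $\lambda$ uniformly over a fundamental cell of the subgroup, placed at $\lambda$. If the distance of $\lambda$ from the walls exceeds a large constant and $y$ lies in its cell, then by (2.4)
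$$\big|c_h^{-1}h(\lambda)e^{-|\lambda+\rho|^2/2t}-\omega_R(y)e^{-|y|^2/2t}\big|\le C\omega_R(y)e^{-|y|^2/4t}\Big(t^{-1/2}+\sum_{\alpha\in R_+,\,k_\alpha>0}\langle\alpha,y\rangle^{-1}\Big).$$
By homogeneity, the right side has integral $O(t^{(N-1)/2})$ over $\mathfrak a_+$. The region within bounded distance of the walls contributes the same order. The integral of $\omega_R(y)e^{-|y|^2/2t}$ is a constant times $t^{N/2}$.

Thus the spread-out measure, rescaled by $t^{-1/2}$, is within $Ct^{-1/2}$ of $\gamma_k$ in total variation. Finally, $\gamma_k$ is dominated by a multiple of a Gaussian measure. It therefore gives mass $O(\epsilon)$ to the $\epsilon$-neighborhood of the boundary of a convex set, uniformly in the set [BR, Section 3]. Both claims follow. ∎

### 3.3 The central limit theorem and its rate

*Proof of Theorem 1.1(1).* Assume (a). The standard facts on slow variation [F, VIII.8–9] give
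$$\sum_{|\lambda|>r}\nu(\lambda)|\lambda|=o(V(r)/r),\qquad\sum_{|\lambda|\le r}\nu(\lambda)|\lambda|^3=o(rV(r))\qquad(r\to\infty).$$
They also give $V(2^jr)\le C2^jV(r)$ for large $r$ and all $j\ge0$, and the existence of $t=t_n\to\infty$ with $t\sim nV(\sqrt t)$. In particular, $\nu$ has a finite first moment. By Lemma 3.1 and (3.1),
$$|\hat\nu-G_{V(1/s)}|_s=o\big(s^2V(1/s)\big)\qquad(s\to0).\tag{3.4}$$

Fix a small $r$, decompose $\chi_r(\hat\nu^{\,n}-G_t)$ by (3.3), and write $s=2^js_*$. For fixed $j$ we have $V(1/s)\sim t/n$, so (3.4) gives $n|\hat\nu-G_{t/n}|_s\to0$. By Lemma 3.2, the $j$-th term tends to $0$ in norm.

To dominate the terms with $j\ge1$, apply Lemma 3.2 with $t'=nV(1/s)$ in place of $t$. Its hypotheses hold by (3.4) if $r$ is small, and $t's^2\ge c2^j$. Hence
$$\|\theta_s\hat\nu^{\,n}\|+\|\theta_sG_t\|\le C\exp(-c2^j).$$
Dominated convergence and Lemma 3.5 give (b).

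Condition (b) implies (c) by Lemma 3.6, since only finitely many cosets $\Lambda_n$ occur.

Assume (c). We use the qualitative Mehler–Heine formula (cf. [dJ, Theorem 4.12]):
$$R_\lambda(sx)\to J_y(x):=|W|^{-1}\sum_{w\in W}e_{wy}(x)\qquad(s\to0,\ s\lambda\to y).$$
It holds for non-reduced $R$ as well. Indeed, the $R_\lambda(s\,\cdot)$ form a normal family by (2.1), and the rescaled Cherednik operators converge to the Dunkl operators. Every limit $J$ is therefore invariant and satisfies $J(0)=1$ and $f(D^R)J=f(y)J$ for all invariant polynomials $f$. These conditions characterize $J_y$ [O1].

The rescaled measures $\nu^{(n)}-g_{\Lambda_n,t_n}$ converge weakly to $0$, so their total variations are bounded and uniformly tight [Bo, Theorem 8.6.2]. As $y\mapsto J_y(x)$ is bounded and continuous, the Mehler–Heine formula and Lemma 3.4 yield
$$\hat\nu(x/\sqrt{t_n})^n=\hat g_{\Lambda_n,t_n}(x/\sqrt{t_n})+o(1)\to e^{-|x|^2/2}.$$

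Let $Y$ have law $\mu_\nu$. We have shown that each coordinate $Y_i$ is in the domain of attraction of the normal law. Lévy's criterion [F, XVII.5] gives $r^2\mathbb P(|Y_i|>r)=o(\mathbb E\min(Y_i^2,r^2))$. By (2.3), and since $|y|\le|\lambda|$ on $\operatorname{supp}\mu_\lambda$,
$$r^2\nu\{|\lambda|>r\}\le Cr^2\,\mathbb P(|Y|>cr)=o\Big(\sum_\lambda\nu(\lambda)\min(|\lambda|^2,r^2)\Big).$$
The last sum is at most $NV(r)+r^2\nu\{|\lambda|>r\}$. Therefore
$$V(2r)-V(r)\le4r^2\nu\{|\lambda|>r\}=o(V(r)).$$
As $V$ is monotone, (a) follows. ∎

*Proof of Theorem 1.1(2).* Put $t=n\sigma^2$ and $\Delta_n=\|\nu^{(n)}-g_{\Lambda_n,t}\|$. Lemma 3.1 and (3.1) give
$$|\hat\nu-G_{\sigma^2}|_s\le C\big(s^2E(s)+\sigma^4s^4\big)\qquad(s\le s_0,\ \sigma s\le1),\tag{3.5}$$
with $C$ depending only on $R,k$.

Since $|m_3(\lambda)|\le|\lambda|^3$, dominated convergence shows that $E(s)\to0$ as $s\to0$. Also $E(s)\ge cs^2$ for $s\le1$, and
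$$E(As)\le CA^2E(s)\qquad(A\ge1).$$
For the cubic term, the last bound follows from $As|\lambda|^3\le A^2s^2|\lambda|^4$ in the range $1/(As)<|\lambda|\le1/s$.

Thus, for small $r$, Lemma 3.2 applies to every $s\in\mathcal S$ with $\eta\le Cns^2E(s)$. We obtain
$$\|\chi_r(\hat\nu^{\,n}-G_t)\|\le CE(n^{-1/2})\sum_{s\in\mathcal S}(ts^2)^2e^{-cts^2}\le CE(n^{-1/2}).$$
Together with Lemma 3.5, this proves the upper bound.

For the lower bound let $s=n^{-1/2}$ and $|x|\le s$, with $n$ large. Lemma 3.4 gives $|\hat\nu(x)^n-G_t(x)|\le\Delta_n+C/n$. By (3.5), $z=\hat\nu(x)/G_{\sigma^2}(x)-1$ is $o(1/n)$ uniformly, so $|(1+z)^n-1|\ge n|z|/2$. Consequently
$$n\big|\hat\nu(x)-1+\tfrac12\sigma^2|x|^2\big|\le C(\Delta_n+1/n)\qquad(|x|\le s).\tag{3.6}$$
The expression inside the modulus has real part
$$\int\big(\cos\langle y,x\rangle-1+\tfrac12\langle y,x\rangle^2\big)d\mu_\nu(y)\ge c\int\min\big(\langle y,x\rangle^2,\langle y,x\rangle^4\big)d\mu_\nu(y).$$
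Let $x/s$ run through an orthonormal basis, sum, and apply (2.3). This bounds the first term of $E(s)$ by $C(\Delta_n+1/n)$.

On $|x|\le s$, Taylor's formula shows that $n(\hat\nu-1+\frac12\sigma^2|x|^2)$ differs from the cubic form
$$\frac n6\sum_{|\lambda|\le1/s}\nu(\lambda)m_3(\lambda)(x,x,x)$$
by at most a constant times the first term of $E(s)$. The supremum of the modulus of this form is comparable to the second term of $E(s)$. So (3.6) bounds that term too. ∎

### 3.4 A Berry–Esseen inequality

*Proof of Theorem 1.1(3).* We have $E(s)\le2\beta s$, so part (2) and Lemma 3.6 give $d_n=O(n^{-1/2})$. For the lower bound, note that $\nu^{(n)}(\sigma\sqrt nB_0)\to\gamma_k(B_0)>0$. The lattice points of this ball lie on $O(\sqrt n)$ parallel hyperplanes. One of these convex sections has mass at least $c/\sqrt n$, while $\gamma_k$ vanishes on hyperplanes.

Now let $\nu^{(n)}\ge0$, so that $\nu^{(n)}$ is a probability measure. All constants below depend only on $R,k$. We have $\sigma^3\le\beta$ by Jensen's inequality, and $\sigma^2\le C\beta$ because $P$ is discrete. For a small constant $c_0$, choose $r=2^{-j}s_0$ between $c_0\sigma^2/\beta$ and $2c_0\sigma^2/\beta$. Put $t=n\sigma^2$ and $\epsilon=1/(r\sqrt t)$. We must show $d_n\le C\epsilon$, and may assume $\epsilon\le1$.

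For $s\le r$, (3.5) gives $n|\hat\nu-G_{\sigma^2}|_s\le Cn\beta s^3\le Cc_0ts^3/r$. So Lemma 3.2 applies if $c_0$ is small. With Lemma 3.4 we get
$$\|\chi_r\hat\nu^{\,n}-\hat g_{P,t}\|\le C\sum_{s\in\mathcal S}\frac{ts^3}re^{-cts^2}+C\sum_{i\ge1}e^{-c4^itr^2}+\frac Ct\le C\epsilon.\tag{3.7}$$

It remains to remove the cutoff. Write $\chi_rR_\lambda=\sum_\mu S(\lambda,\mu)R_\mu$. The coefficients are real, and
$$\sum_\mu|S(\lambda,\mu)|(1+r|\lambda-\mu|)^2\le C_1,\qquad\sum_\mu S(\lambda,\mu)=1.\tag{3.8}$$
To see the inequality, take $u(a)=(1+r\operatorname{dist}(a,W\lambda))^2$. Both $u$ and $u(\cdot/r)$ are moderate uniformly in $r,\lambda$. By Lemma 2.1 and (2.7), multiplication by $\chi_r$ is therefore uniformly bounded for $\|\cdot\|_{\mathbb T,u}$. Now use (2.6) and the fact that $\operatorname{dist}(\mu,W\lambda)=|\mu-\lambda|$ for dominant $\mu,\lambda$. The identity in (3.8) is evaluation at $0$.

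Let $\tilde\nu=\sum_\lambda\nu^{(n)}(\lambda)S(\lambda,\cdot)$. By (3.7), $\|\tilde\nu-g_{P,t}\|\le C\epsilon$. For convex $B\ne\emptyset,\mathfrak a$ put
$$\varphi(y)=\Big(1+\frac{r\operatorname{dist}(y,\partial B)}{2C_1}\Big)^{-2}.$$
Then $|\varphi(\mu)/\varphi(\lambda)-1|\le(1+r|\lambda-\mu|)^2/(2C_1)$. Hence (3.8) implies
$$\sum_\mu S(\lambda,\mu)\varphi(\mu)\ge\tfrac12\varphi(\lambda),\qquad\Big|\sum_{\mu\in B}S(\lambda,\mu)-\mathbf 1_B(\lambda)\Big|\le C_1\varphi(\lambda).$$
Using $\nu^{(n)}\ge0$ and the second estimate of Lemma 3.6, we conclude that
$$|\tilde\nu(B)-\nu^{(n)}(B)|\le C_1\int\varphi\,d\nu^{(n)}\le2C_1\int\varphi\,d\tilde\nu\le2C_1\int\varphi\,dg_{P,t}+C\epsilon\le C\epsilon.$$
Combining this with (3.7) and the first estimate of Lemma 3.6 gives $d_n\le C\epsilon$. ∎

**Remark 3.7.** The range $p\ge q$ is optimal for the Grassmannian parameters. For $q-1<p<q$ the Jacobi polynomials and the Laguerre ensemble still exist. Translation by $x_*=(\pi/2,\dots,\pi/2)$ changes the multiplicity $(k_1,k_2,k_3)$ into $(-k_1,k_1+k_2,k_3)$. The evaluation formula for these two multiplicities gives, in Pochhammer notation,
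$$|R_\lambda(x_*)|=\prod_{i=1}^q\frac{(d(q-i+1)/2)_{\lambda_i/2}}{(d(p-i+1)/2)_{\lambda_i/2}}.$$
This grows at most polynomially in $\lambda$. For $\nu=\delta_{(2,0,\dots,0)}$, however, $|\hat\nu(x_*)|^n=(q/p)^n$, and $\nu^{(n)}$ is supported in $|\lambda|\le2n$. So $\|\nu^{(n)}\|$ grows exponentially, and no rescaling converges weakly.

**Remark 3.8.** The rate $1/n$ cannot be improved in general, even for finitely supported steps. In a group case, take a finitely supported $\nu\ne\delta_0$ and put $f=1-\hat\nu$. The probability measures with transforms $1-f/2$ and $(1-f/4)^2$ have the same $\sigma^2$ and the same $\Lambda_n$. The $n$-th powers of these transforms differ by an amount of order $1/n$ at $|x|=n^{-1/2}$. The two errors therefore cannot both be $o(1/n)$.
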